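\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse uniqueness without de Branges theory]{Inverse uniqueness for Schr\"{o}dinger operators without~de~Branges theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger operators, spectral measure, strongly singular potentials, functions of bounded type}
\subjclass[2020]{Primary 34A55, 34L05; Secondary 30D15, 34B20.}

\begin{abstract}
We give a short proof of Eckhardt's theorem that, under a bounded type condition, the spectral measure determines a Schr\"odinger operator with a strongly singular potential up to a shift. De Branges spaces and their ordering theorem are replaced by a comparison of two Hadamard products on the imaginary axis.
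\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a self-adjoint realization, with separated boundary conditions, of
\begin{align*}
 \tau = -\frac{d^2}{dx^2} + q(x)
\end{align*}
in $L^2(a,b)$, where $q$ is real-valued and locally integrable. Suppose that $\tau\phi=z\phi$ has a nontrivial solution which is real entire in $z$ and lies in the domain of $H$ near $a$. Then $H$ has a singular Weyl function $M$ and a scalar spectral measure $\rho$; see Gesztesy and Zinchenko \cite{gz} and Kostenko, Sakhnovich and Teschl \cite{kst}. Eckhardt \cite[Theorem~4.1]{eck} proved that two such operators with the same spectral measure differ only by a shift, provided that the quotient of their de Branges functions $\phi+\I\phi'$ is of bounded type in the upper half-plane.

Two methods are known for results of this kind. The first is Bennewitz's short proof of the Borg--Marchenko theorem \cite{ben}, which was carried over to singular endpoints in \cite{kst} and by Eckhardt and Teschl \cite{et}. It requires knowing in advance that the solutions $\phi_1$, $\phi_2$ of the two problems have the same size at high energies, and this is not among the hypotheses of Eckhardt's theorem. The second method is that of \cite{eck}, extended to more general coefficients by Eckhardt, Gesztesy, Nichols and Teschl \cite{egnt} and closely related to the earlier Paley--Wiener approach of Bennewitz \cite{ben2}. To our knowledge it is the only one that has given the full theorem. One constructs a chain of de Branges spaces for each operator and matches the two chains by means of the ordering theorem \cite[Theorem~35]{dB}; see also \cite{rom}. The proof of the ordering theorem rests on \cite[Lemma~8]{dB}: if two entire functions of exponential type zero satisfy $\min(|F_1(z)|,|F_2(z)|)\leq 1/|\im z|$ throughout the plane, then one of them vanishes. This lemma in turn requires a Carleman-type estimate for subharmonic functions.

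We show here that the information missing from the first method can be obtained directly. As in de Branges' proof, we form two functions, of which one is small where $\phi_1/\phi_2$ is small and the other is small where $\phi_1/\phi_2$ is large. The new point is that they can be chosen to have \emph{the same non-real zeros}. Real zeros only increase a Hadamard product on the imaginary axis, so both functions are bounded from below there by one and the same product. The Phragm\'en--Lindel\"of principle for that single product then takes the place of de Branges' lemma. No Hilbert spaces of entire functions occur, and we need to match only one pair of points, which is found by the intermediate value theorem.

Section~\ref{secBT} contains the function theory, including a factorization due to Levin and Ostrovskii \cite{lo}. In Section~\ref{secS} we recall the direct spectral theory and introduce Wronskians with the solution at zero energy, as one does when rewriting $\tau$ as a canonical system (cf.\ \cite[Section~1]{rom}). The uniqueness theorem is proved in Section~\ref{secU}, where the final step is Bennewitz's argument from \cite{ben}. At the end we point out a misprinted sign in the statement in \cite{eck}.

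\section{Real functions of bounded type}\label{secBT}

A meromorphic function in the upper half-plane $\C^+$ is of bounded type if it is a quotient of two bounded analytic functions. These functions form a field. It contains every analytic $N$ with $\im N\geq0$, because $1/(N+\I)$ is bounded. It also contains every entire function of order less than one, because such a function becomes bounded in $\C^+$ after multiplication by $\exp(-(-\I z)^\alpha)$ with $\alpha<1$ close to one. A meromorphic function $F$ in $\C$ is called real if $F(z^\ast)=F(z)^\ast$, and of bounded type if its restriction to $\C^+$ is.

Besides Hadamard's factorization theorem, we use three classical facts, all of which can be found in \cite{lev}.
\begin{enumerate}
 \item (Blaschke) The zeros $\zeta\in\C^+$ of a nonzero function of bounded type satisfy $\sum\im\zeta/(1+|\zeta|^2)<\infty$.
 \item (Krein) A real entire function of bounded type has finite exponential type.
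 \item (Phragm\'en--Lindel\"of) An entire function of exponential type zero which is bounded on a line is constant.
\end{enumerate}
Zeros are always counted with multiplicity.

\begin{lemma}\label{lemEntire}
 Let $A_1$, $A_2$ be nonzero real entire functions of bounded type with the same non-real zeros. Then $\min(|A_1(\I y)|,|A_2(\I y)|)$ does not tend to zero as $y\rightarrow\infty$.
\end{lemma}

\begin{proof}
 Let $Z$ be the collection of zeros $\zeta$ with $|\im\zeta|>|\re\zeta|$. It is the same for both functions and symmetric under conjugation. The Blaschke condition gives $\sum_{\zeta\in Z}|\zeta|^{-1}<\infty$, so that
 \begin{align*}
  P(z) = \prod_{\zeta\in Z}\Bigl(1-\frac{z}{\zeta}\Bigr)
 \end{align*}
 is a real entire function of exponential type zero with $P(0)=1$. By Krein's theorem, $A_j$ has order at most one. The exponential factors in its Hadamard factorization cancel in $A_j(z)A_j(-z)$, and hence
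 \begin{align*}
  |A_j(\I y)|^2 = |A_j(\I y)A_j(-\I y)| = C_j\, y^{2n_j} \prod_{\zeta}\Bigl|1+\frac{y^2}{\zeta^2}\Bigr|,
 \end{align*}
 where $C_j>0$, $n_j\geq0$ and $\zeta$ runs through the nonzero zeros of $A_j$. The factors with $\zeta\in Z$ multiply to $|P(\I y)|^2$. Every other factor is at least one, since there $\re\zeta^{-2}\geq0$. Consequently,
 \begin{align*}
  |A_j(\I y)|^2 \geq C_j |P(\I y)|^2, \quad y\geq1,~j=1,2.
 \end{align*}
 If the minimum tended to zero, then $P$ would tend to zero at both ends of the imaginary axis. The Phragm\'en--Lindel\"of principle would give $P\equiv0$, contradicting $P(0)=1$.
\end{proof}

At the cost of one power of $y$, we may allow real poles whose residues have a fixed sign. They are removed by the Levin--Ostrovskii factorization \cite{lo} (see also \cite{bel}), whose construction we include.

\begin{lemma}\label{lemMero}
 Let $F_1$, $F_2$ be nonzero real meromorphic functions of bounded type with the same non-real zeros. Suppose that all their poles are real and simple with positive residues. Then $y\min(|F_1(\I y)|,|F_2(\I y)|)$ does not tend to zero as $y\rightarrow\infty$.
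\end{lemma}

\begin{proof}
 Between a pole $\lambda$ and the next pole, $F_j$ passes from $+\infty$ to $-\infty$, so we can pick a zero $\mu_\lambda$ there. If $\lambda$ is the largest pole, we put $\mu_\lambda=\infty$. Let $\Sigma_j$ be the (possibly empty) union of the disjoint intervals $(\lambda,\mu_\lambda)$ and set
 \begin{align*}
  N_j(z) = \exp\int_{\Sigma_j}\Bigl(\frac{1}{t-z}-\frac{t}{1+t^2}\Bigr)dt, \quad z\in\C\backslash\R.
 \end{align*}
 Each interval contributes a positive multiple of $(\mu_\lambda-z)/(\lambda-z)$ as a factor, or of $1/(\lambda-z)$ if $\mu_\lambda=\infty$, and a bounded set meets only finitely many of the intervals. Thus $N_j$ extends to a real meromorphic function with simple poles at the points $\lambda$, simple zeros at the finite points $\mu_\lambda$, and no other zeros or poles. It is of bounded type because $0\leq\arg N_j\leq\pi$ in $\C^+$. For $z=\I y$ with $y\geq1$, the real part of the integrand is non-negative for $t<0$ and non-positive for $t>0$, whence
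 \begin{align*}
  \ln|N_j(\I y)| \geq \int_0^\infty\Bigl(\frac{t}{t^2+y^2}-\frac{t}{1+t^2}\Bigr)dt = -\ln y.
 \end{align*}
 Now Lemma~\ref{lemEntire} applies to $A_j=F_j/N_j$, and $|A_j(\I y)|\leq y|F_j(\I y)|$ for $y\geq1$.
\end{proof}

\section{Schr\"odinger operators with a singular endpoint}\label{secS}

Let $-\infty\leq a<b\leq\infty$ and let $q$, $\tau$ and $H$ be as in the introduction. A solution lies in the domain of $H$ near an endpoint if it is square integrable there and satisfies the boundary condition there, if there is one. Our standing assumption is that there are solutions $\phi(z,\cdot\,)\not\equiv0$ of $\tau\phi=z\phi$, $z\in\C$, which lie in the domain of $H$ near $a$ and for which $\phi(\,\cdot\,,x)$ and $\phi'(\,\cdot\,,x)$ are real entire. The associated spectral measure $\rho$ is the unique Borel measure for which
\begin{align*}
 f\mapsto\int_a^b\phi(\,\cdot\,,x)f(x)dx
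\end{align*}
extends from compactly supported $f$ to a unitary map of $L^2(a,b)$ onto $L^2(\R;\rho)$ taking $H$ to multiplication by the variable. If $\phi$ is multiplied by a real entire function $\E^g$ without zeros, then $\rho$ is evidently multiplied by $\E^{-2g}$. We write
\begin{align*}
 E(z,x)=\phi(z,x)+\I\phi'(z,x), \qquad W(f,h)=fh'-f'h,
\end{align*}
and denote derivatives with respect to $z$ by a dot.

We take the following facts of direct spectral theory from \cite[Sections~2, 3 and Theorem~4.1]{kst}. There are a real entire solution $\theta$ with $W(\theta,\phi)=1$ and an analytic function $M$ on $\C\backslash\R$ such that
\begin{align*}
 \psi(z,x)=\theta(z,x)+M(z)\phi(z,x)
\end{align*}
lies in the domain of $H$ near $b$. The resolvent $(H-z)^{-1}$ has the integral kernel $\phi(z,\min(x,\tilde{x}))\,\psi(z,\max(x,\tilde{x}))$. Finally, the measure $\rho$ alone determines $M$ up to the addition of a real entire function. Nothing is known or needed about the growth of $\theta$, $M$ or this entire function.

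The Lagrange identity gives
\begin{align}\label{eqnLagrange}
 W(\phi(z),\phi(\zeta))(x) = (z-\zeta)\int_a^x\phi(z,t)\phi(\zeta,t)dt, \quad z,\,\zeta\in\C,
\end{align}
and a similar formula for $\psi$ on $(x,b)$. Taking $\zeta=z^\ast$ shows that $\phi(z,x)$ and $\psi(z,x)$ do not vanish for $z\in\C^+$, and that the usual Weyl functions $m_-=-\phi'/\phi$ and $m_+=\psi'/\psi$ at the point $x$ satisfy
\begin{align}\label{eqnImm}
 \begin{split}
 |\phi(z,x)|^2\im m_-(z,x) &= \im z\int_a^x|\phi(z,t)|^2dt, \\
 |\psi(z,x)|^2\im m_+(z,x) &= \im z\int_x^b|\psi(z,t)|^2dt.
 \end{split}
\end{align}
In particular, $m_\pm(\,\cdot\,,x)$ have positive imaginary part in $\C^+$ and are of bounded type.

From now on, all asymptotic relations refer to $z=\I y$ with $y\rightarrow\infty$, and $k=\sqrt{-z}$ is the root with positive real part. Let $c(z,\cdot\,)$, $s(z,\cdot\,)$ be the solutions with $c=s'=1$ and $c'=s=0$ at some $\tilde{x}\in(a,b)$. They are entire of order at most one half in $z$, and for $x>\tilde{x}$ one has the standard asymptotics \cite[Lemmas~9.18 and~9.19]{tes}
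\begin{align}\label{eqnStandard}
 m_\pm(z,\tilde{x})\sim-k, \qquad c(z,x)\sim\frac{\E^{k(x-\tilde{x})}}{2}, \qquad s(z,x)\sim\frac{\E^{k(x-\tilde{x})}}{2k}.
\end{align}
They have the following well-known consequences (cf.\ \cite[Lemma~2.4]{et}).

\begin{lemma}\label{lemAsym}
 For all $x$, $\tilde{x}\in(a,b)$ we have
 \begin{align*}
  \phi(z,x)\psi(z,x)\sim\frac{1}{2k}, \qquad \frac{\phi(z,x)}{\phi(z,\tilde{x})}\sim\E^{k(x-\tilde{x})},
 \end{align*}
 and both left-hand sides are of bounded type.
\end{lemma}

\begin{proof}
 The first function equals $-1/(m_-(z,x)+m_+(z,x))$ because $W(\psi,\phi)=1$. For the second we may assume $x>\tilde{x}$, and it equals $c(z,x)-m_-(z,\tilde{x})s(z,x)$.
\end{proof}

Now fix $x\in(a,b)$ and consider the Wronskians
\begin{align*}
 u(z)=W(\phi(z),\phi(0))(x), \qquad v(z)=W(\theta(z),\phi(0))(x),
\end{align*}
which are real entire, together with $w(z)=W(\psi(z),\phi(0))(x)=v(z)+M(z)u(z)$.

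\begin{lemma}\label{lemUVW}
 These functions have the following properties.
 \begin{enumerate}
  \item The functions $u/\phi(\,\cdot\,,x)$ and $uw$ are of bounded type and have no zeros in $\C^+$. Moreover, $uw=O(|k|)$ and $|u/w|\sim 2|k||\phi(z,x)|^2$.
  \item All zeros of $u$ are real and simple, and $v/u$ has a positive residue at each of them.
  \item We have $u(0)=0$, $v(0)=1$ and $\dot{u}(0)=\int_a^x\phi(0,t)^2dt$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The numbers $\alpha=\phi(0,x)$ and $\beta=\phi'(0,x)$ are real and not both zero, and
 \begin{align*}
  u(z)=\phi(z,x)\bigl(\beta+\alpha m_-(z,x)\bigr), \qquad w(z)=\psi(z,x)\bigl(\beta-\alpha m_+(z,x)\bigr).
 \end{align*}
 The two brackets are of bounded type and do not vanish in $\C^+$. By \eqref{eqnStandard} they are $O(|k|)$, and their quotient tends to $-1$ if $\alpha\neq0$ and equals $1$ if $\alpha=0$. Thus (i) follows from Lemma~\ref{lemAsym}. In particular, the real function $u$ has only real zeros.

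 Let $\lambda$ be such a zero. Then $(\phi(\lambda,x),\phi'(\lambda,x))=\kappa(\alpha,\beta)$ for some real $\kappa\neq0$, so that $\kappa u(z)=W(\phi(z),\phi(\lambda))(x)$ and $\kappa v(z)=W(\theta(z),\phi(\lambda))(x)$. Hence
 \begin{align}\label{eqnResidue}
  \kappa v(\lambda)=1, \qquad \kappa\dot{u}(\lambda)=\int_a^x\phi(\lambda,t)^2dt>0.
 \end{align}
 To obtain the second formula, put $\zeta=\lambda$ and $z=\lambda+\I\varepsilon$ in \eqref{eqnLagrange}, divide by $\I\varepsilon$ and let $\varepsilon\downarrow0$. The limit may be taken under the integral: by \eqref{eqnLagrange} with $\zeta=z^\ast$, the functions $\phi(\lambda+\I\varepsilon,\cdot\,)$ stay bounded in $L^2(a,x)$, so they converge weakly to their pointwise limit. Now \eqref{eqnResidue} gives (ii), and the case $\lambda=0$, $\kappa=1$ gives (iii).
\end{proof}

\section{The uniqueness theorem}\label{secU}

Let $H_1$, $H_2$ be two operators as in Section~\ref{secS}, on intervals $(a_1,b_1)$ and $(a_2,b_2)$, with solutions $\phi_1$ and $\phi_2$. All associated objects carry the corresponding subscript. The operators are called equal up to a shift if some translation $\eta$ maps $(a_1,b_1)$ onto $(a_2,b_2)$ in such a way that $q_1=q_2\circ\eta$ almost everywhere and the unitary map $f\mapsto f\circ\eta$ takes $H_2$ to $H_1$.

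\begin{theorem}[Eckhardt]\label{thmMain}
 Let $\E^g$ be a real entire function without zeros such that $\rho_2=\E^{-2g}\rho_1$. If the function
 \begin{align}\label{eqnQuot}
  \E^{g(z)}\frac{E_1(z,x_1)}{E_2(z,x_2)}, \quad z\in\C^+,
 \end{align}
 is of bounded type for one pair of points $x_1\in(a_1,b_1)$, $x_2\in(a_2,b_2)$, then $H_1$ and $H_2$ are equal up to a shift.
\end{theorem}

\begin{proof}
 Replacing $\phi_1$ by $\E^g\phi_1$, we may assume that $g=0$ and $\rho_1=\rho_2$. Then $M_1-M_2$ is real entire, and after adding $(M_1-M_2)\phi_1$ to $\theta_1$ we have $M_1=M_2$. Since $E_j=(1-\I m_{-,j})\phi_j$, the quotient $\phi_1(\,\cdot\,,x_1)/\phi_2(\,\cdot\,,x_2)$ is of bounded type for the given pair of points, and by Lemma~\ref{lemAsym} for every pair.

 \emph{Step 1. We find points at which $\phi_1$ and $\phi_2$ have the same size.}
 Choose a new pair $x_1\in(a_1,b_1)$, $x_2\in(a_2,b_2)$ with
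 \begin{align}\label{eqnMatch}
  \int_{a_1}^{x_1}\phi_1(0,t)^2dt = \int_{a_2}^{x_2}\phi_2(0,t)^2dt.
 \end{align}
 This is possible because each side is positive, depends continuously on its upper limit, and tends to zero at the left endpoint. Form $u_j$, $v_j$, $w_j$ at the point $x_j$ and consider the real entire function
 \begin{align*}
  D = u_1v_2-u_2v_1 = u_1w_2-u_2w_1,
 \end{align*}
 where the second expression, valid off the real axis, uses $M_1=M_2$. Lemma~\ref{lemUVW}~(iii) and \eqref{eqnMatch} show that $D(0)=\dot{D}(0)=0$. We claim that $D$ vanishes identically.

 Suppose not. Put $R=u_1/u_2$ and define the nonzero real meromorphic functions
 \begin{align*}
  F_1(z)=\frac{D(z)R(z)}{z^2}, \qquad F_2(z)=-\frac{D(z)}{z^2R(z)}.
 \end{align*}
 By Lemma~\ref{lemUVW}, $R$ is finite and nonzero at the origin and off the real axis. Hence $F_1$ and $F_2$ have no poles at these points, and they have the same non-real zeros, namely those of $D$. Furthermore,
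 \begin{align*}
  z^2F_1 &= u_1^2\,\frac{v_2}{u_2}-u_1v_1 = R^{2}\,u_2w_2-u_1w_1, \\
  z^2F_2 &= u_2^2\,\frac{v_1}{u_1}-u_2v_2 = R^{-2}\,u_1w_1-u_2w_2.
 \end{align*}
 The middle expressions and Lemma~\ref{lemUVW}~(ii) show that all poles of $F_1$ and $F_2$ are simple with positive residues. The expressions on the right and Lemma~\ref{lemUVW}~(i) show that $F_1$ and $F_2$ are of bounded type. At each point either $|R|\leq1$ or $|R^{-1}|\leq1$, so they also give
 \begin{align*}
  \min(|F_1(\I y)|,|F_2(\I y)|) \leq \frac{|u_1w_1(\I y)|+|u_2w_2(\I y)|}{y^2} = O(y^{-3/2}).
 \end{align*}
 This contradicts Lemma~\ref{lemMero}. Thus $D\equiv0$, that is, $u_1/w_1=u_2/w_2$ in $\C^+$, and Lemma~\ref{lemUVW}~(i) yields
 \begin{align}\label{eqnSameSize}
  |\phi_1(\I y,x_1)|\sim|\phi_2(\I y,x_2)|.
 \end{align}

 \emph{Step 2. We conclude as in \cite{ben}.}
 Translate the second problem so that $x_2=x_1$, which does not change $M_2$, and let $J$ be the intersection of the two intervals. For $x\in J$, the function $r=\phi_1(\,\cdot\,,x)/\phi_2(\,\cdot\,,x)$ is of bounded type, and $|r(\I y)|\rightarrow1$ by \eqref{eqnSameSize} and Lemma~\ref{lemAsym}. By the same lemma, the real entire function
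 \begin{align*}
  \phi_1\theta_2-\phi_2\theta_1 = \phi_1\psi_2-\phi_2\psi_1 = r\,\phi_2\psi_2-r^{-1}\phi_1\psi_1,
 \end{align*}
 with all solutions evaluated at $x$, is of bounded type and tends to zero as $y\rightarrow\infty$. It therefore vanishes identically, by Lemma~\ref{lemEntire} with $A_1=A_2$.

 Now fix $z=\I$. We have shown that $\psi_1/\phi_1=\psi_2/\phi_2$ on $J$. Since $(\psi_j/\phi_j)'=-\phi_j^{-2}$, it follows that $\phi_1^2=\phi_2^2$. As these functions have no zeros, there is a constant $\sigma\in\{1,-1\}$ with $\phi_1=\sigma\phi_2$ and $\psi_1=\sigma\psi_2$ on $J$. From \eqref{eqnImm} at the point $x_1$ we obtain
 \begin{align*}
  \int_{a_1}^{x_1}|\phi_1|^2=\int_{a_2}^{x_1}|\phi_2|^2, \qquad \int_{x_1}^{b_1}|\psi_1|^2=\int_{x_1}^{b_2}|\psi_2|^2.
 \end{align*}
 The integrands are positive and agree on $J$, which forces $a_1=a_2$ and $b_1=b_2$. Hence $q_1=\I+\phi_1''/\phi_1=\I+\phi_2''/\phi_2=q_2$ almost everywhere. Finally, $(H_1-\I)^{-1}$ and $(H_2-\I)^{-1}$ have the same integral kernel, so $H_1=H_2$.
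\end{proof}

The two corollaries drawn in \cite{eck}, and with them the application to perturbed spherical Schr\"odinger operators in \cite[Section~5]{eck}, thereby become independent of de Branges theory as well.

\begin{corollary}
 If $\rho_1=\rho_2$ and $E_j(\,\cdot\,,x_j)$ is of Cartwright class for some $x_j\in(a_j,b_j)$, $j=1,2$, then $H_1$ and $H_2$ are equal up to a shift. If, here or in Theorem~\ref{thmMain}, the left endpoints are finite and equal, then $H_1=H_2$.
\end{corollary}

\begin{proof}
 Functions of Cartwright class are of bounded type \cite[Lecture~16]{lev}, and a translation which fixes a finite point is the identity.
\end{proof}

We close with the misprint mentioned in the introduction. In \cite[Theorem~4.1]{eck} the relation between the measures appears as $\rho_1=\E^{-2g}\rho_2$. The proof there begins, as ours does, by passing from $\phi_1$ to $\E^g\phi_1$, and this requires $\rho_2=\E^{-2g}\rho_1$. So Theorem~\ref{thmMain} is the statement established in \cite{eck}, and for $g=0$ the two readings agree. That the sign has to be corrected can be seen from the example in \cite[Section~4]{eck}. Take two different regular Dirichlet operators on $(0,\pi)$ with the same spectrum (see \cite{pt}), and normalize $\phi_j'(z,0)=1$, so that $E_1/E_2$ is of bounded type. By interpolation there is a real entire $g$ with $\rho_2=\E^{4g}\rho_1$. Once $\phi_1$ is replaced by $\E^{-g}\phi_1$, the function \eqref{eqnQuot} is of bounded type and the misprinted relation holds, although the operators are not equal up to a shift.

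\end{document}
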